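\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,booktabs}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Problem}[Th]{Problem}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tT}{\tilde T}
\newcommand{\tW}{\tilde W}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}

\title{Products in the cohomology of $\mathbb{R}$-motivic $\A(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all products in the cohomology of $\mathbb{R}$-motivic $\A(2)$, solving a problem of Emming. We show that the Davis--Mahowald spectral sequence collapses at its $E_2$-page, describe that page as the homology of an explicit derivation, and resolve every hidden extension by three closed formulas. The proof uses neither charts nor machine computation.
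\end{abstract}

\maketitle

\section{Introduction}

This article determines the multiplication in
\[R=\mathrm{Ext}_{\A(2)}(\mathbb{M}_2,\mathbb{M}_2),\qquad \mathbb{M}_2=\F[\rho,\tau],\]
the cohomology of $\mathbb{R}$-motivic $\A(2)$. This ring is the Adams $E_2$-page for any $\mathbb{R}$-motivic ring spectrum with cohomology $\A/\!/\A(2)$. One needs its products in order to propagate Adams differentials by the Leibniz rule.

The closest earlier work is Emming's \cite{Em}. He runs the $\rho$-Bockstein spectral sequence and lists $56$ generators of $R$. He determines the products modulo $\rho$-power-torsion and some hidden extensions involving torsion. Between torsion classes, he treats multiplication by $\tau^8$, $h_0$ and $h_1$ in one coweight modulo $8$. He asks for the full multiplicative structure \cite[Problem 1.2]{Em}. The corresponding rings were already known for classical $\A(2)$ \cite{SI}, for $\mathbb{C}$-motivic $\A(2)$ \cite{Isa}, and for $\mathbb{R}$-motivic $\A(1)$ \cite{Hill,GHIR}.

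\begin{Th}\label{intro}
Filter $R$ by powers of the kernel of $\A(2)\to\A(1)$. The associated graded ring is $G=H(E_1,\partial)$, where the ring $E_1$ is given by Propositions \ref{model} and \ref{E1}, and the derivation $\partial$ by Proposition \ref{d1}. There is an additive isomorphism $\iota\colon G\to R$ under which every product in $R$ is determined by the three formulas of Theorem \ref{main}.
\end{Th}

The answer covers all pairs of elements in all degrees, with no indeterminacy of higher filtration. It is a closed formula for the product. We do not convert it into a minimal list of relations.

\subsection{The Davis--Mahowald spectral sequence}
The idea of computing over $\A(2)$ from $\A(1)$ is due to Davis and Mahowald \cite{DM}. Bruner and Rognes \cite{BR} treat the classical spectral sequence multiplicatively, and Shick \cite{Sh} gives a $C_2$-equivariant version. Our small model for the $E_0$-page is in the spirit of \cite{SI}, and our coordinates follow the May spectral sequence of \cite{Isa}. Inverting $\rho$ comes from \cite{DI}, and the use of the connecting map $p$ from \cite{BI}.

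Three observations drive the computation.
\begin{itemize}
\item Modulo a small ideal, $E_1$ embeds in a product of two explicit commutative rings. On each of them $\partial$ is a multiple of a partial derivative. Many extensions hidden in the $\rho$-Bockstein spectral sequence become identities between monomials.
\item Extensions that raise the new filtration by one follow from two cobar identities.
\item Once lifts are normalized by inverting $\rho$ and $h_0$, longer extensions have very few possible targets.
\end{itemize}

\subsection{Outline}
Section \ref{notation} fixes notation and states the results we quote. Section \ref{ss} computes $E_1$, and section \ref{diffs} computes the differentials. Section \ref{ext} states and proves the product formulas. Section \ref{examples} gives examples.

\subsection{Future directions}
\begin{Problem}
Extract from Theorem \ref{main} a minimal presentation of $R$.
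\end{Problem}
\begin{Problem}
Extend the product formulas to the cohomology of $C_2$-equivariant $\A(2)$.
\end{Problem}

\section{Notation}\label{notation}

As in \cite{Em}, $\A(2)$ is the Hopf algebroid over $\mathbb{M}_2$ on generators $\tau_0,\tau_1,\tau_2,\xi_1,\xi_2$, with
\begin{gather*}
\xi_1^4=\xi_2^2=\tau_2^2=0,\qquad \tau_k^2=\tau\xi_{k+1}+\rho\tau_{k+1}+\rho\tau_0\xi_{k+1}\quad(k=0,1),\\
\eta_R\tau=\tau+\rho\tau_0,\qquad \Delta\tau_k=\tau_k\otimes1+\sum\xi_{k-i}^{2^i}\otimes\tau_i,\qquad \Delta\xi_k=\sum\xi_{k-i}^{2^i}\otimes\xi_i .
\end{gather*}
Its cobar complex is $(C,d)$. Let $R_{\mathbb C}$ be the cohomology of $\A(2)/\rho$. Write $i\colon R\to R_{\mathbb C}$ for reduction and $p\colon R_{\mathbb C}\to R$ for the $R$-linear connecting map, whose image is $\ker\rho$. We quote three facts.
\begin{enumerate}
\item[(Q1)] $R[\rho^{-1}]=\F[\rho^{\pm1},\tau^8,h_1,h_2,u,g]/(h_1h_2,h_2^3,h_2u,u^2+h_1^2g)$, and each of $\tau^8,h_1,h_2,u,g$ is the only nonzero element of $R$ in its degree \cite[Corollary 3.5 and its proof]{Em}.
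\item[(Q2)] In $R_{\mathbb C}$ we have $h_2^2n=\tau h_1g$, and Adams filtration $3$ vanishes above stem $15$ \cite{Isa}.
\item[(Q3)] The classes $\tau h_2^2,n,g,\tau^4g$ survive the $\rho$-Bockstein spectral sequence, and $d_{10}(\tau^6h_2^2)=\rho^{10}n$ \cite[Section 5]{Em}. With (Q2), this gives $p(\tau^6h_2^2)=\rho^9n$.
\end{enumerate}

Besides stem $s$, Adams filtration $f$ and weight $w$, we will have a filtration degree $\sigma$. Elements are homogeneous unless stated otherwise. It is convenient to use the combinations
\[\eps=3\sigma-s+2f,\qquad \omega=3\sigma-s+w,\qquad \alpha=2\sigma+f-w,\qquad \beta=f-\sigma .\]
A class is \emph{even} or \emph{odd} according to the parity of $\omega$. We read $\omega$ modulo $8$, and in inequalities we take even values in $\{0,2,4,6\}$. The tuple $(\sigma,\eps,\omega,\alpha,\beta)$ changes as follows:
\begin{equation}\label{shift}
\begin{aligned}
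&\text{under } d_r,&&\text{by }(r,\,3r+3,\,3r+1,\,2r+1,\,1-r);\\
&\text{on raising $\sigma$ by $k$ at fixed }(s,f,w),&&\text{by }(k,\,3k,\,3k,\,2k,\,-k).
\end{aligned}
\end{equation}

\section{The Davis--Mahowald spectral sequence}\label{ss}

Powers of the Hopf ideal $(\xi_1^2,\xi_2,\tau_2)$ define a multiplicative filtration $F^\sigma$ of $C$, finite in each degree. We study the resulting spectral sequence of algebras, which converges to $R$.

\subsection{The $E_0$-page}
Let $K$ be the $\F$-algebra on the generators in Table \ref{gens}, and put $x=\tau h_1+\rho v_1$. The generators commute, except that
\[[h_0,\tau]=\rho x,\qquad [h_0,v_1]=h_1x,\qquad [h_0,v_2]=bx .\]
The differential is zero on $\rho,h_0,h_1,h_2$, and
\[d_0\tau=\rho h_0,\qquad d_0v_1=h_1h_0,\qquad d_0b=h_1h_2,\qquad d_0v_2=bh_0+h_2v_1 .\]
The degrees $\alpha$, $\beta$ and $\sigma+\eps$ are nonnegative on $K$.

\begin{table}[ht]
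\caption{Generators of $K$}\label{gens}
\begin{tabular}{lllrrrrr}
\toprule
generator&cobar class&$(s,f,w)$&$\sigma$&$\eps$&$\omega$&$\alpha$&$\beta$\\
\midrule
$\rho$&$\rho$&$(-1,0,-1)$&0&1&0&1&0\\
$\tau$&$\tau$&$(0,0,-1)$&0&0&$-1$&1&0\\
$h_0$&$[\tau_0]$&$(0,1,0)$&0&2&0&1&1\\
$h_1$&$[\xi_1]$&$(1,1,1)$&0&1&0&0&1\\
$v_1$&$[\tau_1]$&$(2,1,1)$&0&0&$-1$&0&1\\
$h_2$&$[\xi_1^2]$&$(3,1,2)$&1&2&2&1&0\\
$b$&$[\xi_2]$&$(5,1,3)$&1&0&1&0&0\\
$v_2$&$[\tau_2]$&$(6,1,3)$&1&$-1$&0&0&0\\
\bottomrule
\end{tabular}
\end{table}

Let $S=\F[\rho,\tau,h_1,v_1,b,v_2]$. For $u\in S$, let $D_iu$ be the coefficient of $t^i$ after the substitution $(\tau,v_1,v_2)\mapsto(\tau+t\rho,v_1+th_1,v_2+tb)$. Let $\Phi=h_1\,\partial/\partial b+v_1\,\partial/\partial v_2$. Then $K$ is the Ore extension of $S[h_2]$ with $[h_0,u]=xD_1u$, so it has a monomial basis. The Leibniz rule gives
\begin{equation}\label{d0}
d_0u=(D_1u)h_0+h_2\Phi u+xD_2u\qquad(u\in S).
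\end{equation}

\begin{Prop}\label{model}
Table \ref{gens} defines a surjective quasi-isomorphism of differential algebras $\gr C\to K$. Hence $E_1=H(K)$ as a ring.
\end{Prop}

\begin{proof}
The algebra $\gr\A(2)$ has six generators $\tau_0,\xi_1,\tau_1,\xi_1^2,\xi_2,\tau_2$. All but $\tau_0$ square to zero, and the square-free monomials form a basis. Define a left $\mathbb{M}_2$-linear map $\varphi$ on the generators by the table, and by zero on longer basis monomials. Then $\varphi(\tau_0^2)=x$, and $\varphi$ kills every other product of two or more generators. Right linearity is therefore the relation $[h_0,\tau]=\rho x$.

We check compatibility with differentials on basis monomials. For generators it is the definition of $d_0$. For a product of two generators, $\varphi\otimes\varphi$ takes the reduced coproduct to their commutator, plus $h_1x$ for $\tau_0\tau_1$ and $bx$ for $\tau_0\tau_2$. This is zero in $K$. For a longer monomial, each term of the coproduct has at least three letters, at least two of them different from $\tau_0$, so it is killed.

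Now filter both sides increasingly, giving the rows of the table the weights $-10,0,2,1,4,1,3,6$. On associated graded objects we obtain the standard quasi-isomorphism from the cobar complex of a primitively generated exterior algebra to a polynomial algebra.
\end{proof}

\subsection{The $E_1$-page}
Put $T=\tau^2$, $V=v_1^2$, $W=v_2^2$, $B=b^2$, $g=B^2$, and
\begin{gather*}
y=\tau b+\rho v_2,\qquad \delta=h_1v_2+bv_1,\qquad Y=y^2,\qquad M=D_2(TVW),\\
q=h_2T+\rho^2y,\qquad n=h_2W+By,\qquad \kappa=h_2TW+Yy .
\end{gather*}
For a square-free monomial $u$ in $T,V,W$, with partial derivatives $u_T,u_V,u_W$, put
\[\br u=uh_0+x(\rho\tau u_T+h_1v_1u_V+bv_2u_W)+y\delta u_W+e_u\rho h_1u .\]
Here $e_u=1$ if $u$ has exactly two factors, and $e_u=0$ otherwise. By \eqref{d0}, the elements $x,\delta,B,Y,M,T^2,V^2,W^2,q,n,\kappa,\br u$ are cocycles. For $\br u$ one uses $\rho\delta+h_1y+bx=0$ and $xy\delta=\rho\tau\delta^2+h_1v_1y^2+bv_2x^2$.

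Let $\Theta$ be the span of the monomials $\rho^ih_1^j\delta^kT^{2a}V^{2a'}W^{2a''}$ with $i,j,k\in\{0,1\}$.

\begin{Prop}\label{E1}
The odd part of $E_1$ is $x\Theta\cong\Theta$, and multiplication by $x$ is injective on it. The even part is spanned by
\begin{itemize}
\item $1,x^2,Y,M$ times monomials in $\rho,h_1,B,\delta,T^2,V^2,W^2$;
\item the $\br u$ times monomials in $h_0,B,\delta,T^2,V^2,W^2$;
\item $h_2,q,n,\kappa$ times monomials in $\rho,h_0,h_2,B,T^2,W^2$.
\end{itemize}
\end{Prop}

\begin{proof}
Filter $K$ by the total degree in $\tau,v_1,v_2,h_0$. The associated graded algebra is commutative, with differential $h_0D_1+h_2\Phi$. We compute its cohomology by filtering by powers of $h_0$.

The operator $\Phi$ is the Koszul differential of the regular sequence $(h_1,v_1)$. So the cohomology for $h_2\Phi$ is obtained by adjoining $h_0$ to
\[\F[\rho,\tau,h_1,v_1,B,W]\{1,\delta\}\oplus h_2\F[\rho,\tau,h_2,B,W].\]
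On the two summands, $D_1$ is the Koszul differential of $(\rho,h_1)$ and of $(\rho)$. With $N=\F[\rho,h_1,T,V,B,W]\{1,\delta\}$, the next page is $N\oplus xN\oplus J$, where
\[J=h_0\F[h_0,T,V,B,W]\{1,\delta\}\ \oplus\ h_2\F[h_2,T,B,W]\otimes\F[\rho,h_0]/(\rho h_0).\]
These are all cocycles for $h_0D_1+h_2\Phi$, so this is its cohomology.

Return to $K$. The elements of $J$ are leading terms of cocycles in the second and third families. On $N\oplus xN$ the differential is $xD_2$. On $N$, the operator $D_2$ is the Koszul differential of $(\rho^2,h_1^2,B)$. Its homology is $\Theta$. Its kernel $Z$ is spanned by the first family, since $D_2$ takes $TV,TW,VW$ to $x^2,Y,\delta^2$. The next page is thus
\begin{equation}\label{grE1}
(Z/x^2D_2N)\ \oplus\ x(Z/D_2N)\ \oplus\ J .
\end{equation}
It consists of leading terms of cocycles, so it is the associated graded of $E_1$.
\end{proof}

Write $\fx=xE_1=x\Theta\oplus x^2\Theta$. We will often use that
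\begin{equation}\label{small}
\sigma+\eps\le4\ \text{ on } x\Theta,\qquad \sigma+\eps\le5\ \text{ on } x^2\Theta .
\end{equation}
Among the factors in Proposition \ref{E1}, only $W^2$ has $\eps<0$. It has $(\sigma,\eps)=(4,-4)$.

\subsection{Symbols}
There are ring maps from $K$, both killing boundaries, to
\begin{align*}
O_1&=\F[\rho^{\pm1},h_1^{\pm1},\lambda,b,v_2],& h_0,h_2&\mapsto0,\quad\tau\mapsto\lambda\rho,\quad v_1\mapsto\lambda h_1,\\
O_2&=\F[\rho,h_0,h_2^{\pm1},\tau,\nu,v_2]/(\rho h_0),& h_1&\mapsto0,\quad v_1\mapsto\nu h_0,\quad b\mapsto\nu h_2 .
\end{align*}
We call the two images of an element its \emph{first} and \emph{second symbol}, and the pair its \emph{symbol}. In formulas that take place in $O_1\times O_2$, an element of $K$ stands for its symbol. Put $\gamma=v_2+\lambda b$, $L=\lambda^4$, $\mu=\nu^2$, $\tT=q/h_2$ and $\tW=n/h_2$. Substitution gives Table \ref{symbols}. Hence the symbols of classes in $E_1$ lie in
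\[\Sigma=\F[\rho^{\pm1},h_1^{\pm1},\gamma,B,L]\ \times\ \F[\rho,h_0,h_2^{\pm1},\mu,\tT,\tW]/(\rho h_0).\]

\begin{table}[ht]
\caption{Symbols}\label{symbols}
\begin{tabular}{lll}
\toprule
class&first symbol&second symbol\\
\midrule
$B,\ \delta$&$B,\ h_1\gamma$&$\mu h_2^2,\ \mu h_0h_2$\\
$Y,\ M$&$\rho^2\gamma^2,\ \rho^2h_1^2BL$&$B\tT+\rho^2\tW,\ \mu h_0^2B\tT$\\
$T^2,\ V^2$&$\rho^4L,\ h_1^4L$&$\tT^2+\rho^4Y/h_2^2,\ \mu^2h_0^4$\\
$W^2$&$\gamma^4+B^2L$&$\tW^2+B^2Y/h_2^2$\\
$q,\ n$&$\rho^3\gamma,\ \rho\gamma B$&$h_2\tT,\ h_2\tW$\\
$\kappa$&$\rho^3\gamma^3$&$h_2\tT\tW+\rho^2BY/h_2$\\
$\br T,\ \br V,\ \br W$&$0,\ 0,\ \rho h_1\gamma^2$&$h_0\tT,\ \mu h_0^3,\ h_0\tW$\\
$\br{TV},\ \br{TW}$&$\rho^3h_1^3L,\ \rho^3h_1BL$&$\mu h_0^3\tT,\ h_0\tT\tW$\\
$\br{VW},\ \br{TVW}$&$\rho h_1^3BL,\ \rho^3h_1^3\gamma^2L$&$\mu h_0^3\tW,\ \mu h_0^3\tT\tW$\\
\bottomrule
\end{tabular}
\end{table}

\begin{Prop}\label{kernel}
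The kernel of the symbol map $E_1\to\Sigma$ is $\fx$.
\end{Prop}

\begin{proof}
The symbol of $x$ is zero. Both maps preserve the auxiliary degree used to obtain \eqref{grE1}, if $\lambda$ has degree $1$ and $\nu$ degree $0$. So it suffices to consider a leading term $u+u'\in Z\oplus J$ with zero symbol.

The first symbol shows that $u=xu''$ with $u''\in S$. Then $u''$ is odd and killed by $D_1$ and $\Phi$, so $u''\in xN$. Hence $u\in x^2Z$. The basis monomials of $J$ have distinct nonzero monomials as second symbols, so $u'=0$.
\end{proof}

A first symbol, and a second symbol modulo $\rho$, are sums of monomials with nonnegative exponents of the respective forms
\begin{equation}\label{mon}
\begin{aligned}
\bn&=\rho^\alpha h_1^\beta\gamma^iB^jL^k,&\sigma&=i+2j,&\eps&=\alpha+\beta-i-4k,&\omega&=2j-4k,\\
\bm&=h_0^\beta h_2^r\mu^j\tT^k\tW^m,&\sigma&=r+2m,&\eps&=2(\beta+r-2j-m),&\alpha&=\eps/2+m+2k.
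\end{aligned}
\end{equation}
If $\beta\ge1$, the second symbol is a multiple of $h_0$, so nothing is lost modulo $\rho$. The part $\Gamma$ of $E_1$ with $\beta=0$ is the ring of cocycles in $\F[\rho,\tau,h_2,b,v_2]$. It has no $\rho$-torsion, and $\Gamma/\rho$ embeds in $O_2/\rho$.

\section{Davis--Mahowald differentials}\label{diffs}

\subsection{$d_1$-differentials}
Write $\partial=d_1$ and $G=E_2$.

\begin{Prop}\label{d1}
The derivation $\partial$ vanishes on $\fx$, and $\fx$ contains no nonzero boundary. It is determined by its effect on symbols, which is
\[\partial=\Big(\rho^3\gamma\,\frac{\partial}{\partial L},\ h_2\,\frac{\partial}{\partial\mu}\Big).\]
\end{Prop}

\begin{proof}
The map $\partial$ preserves parity and raises $\sigma+\eps$ by $7$, and $x$ lifts to the cocycle $[\tau_0^2]$. So the first assertions follow from \eqref{small}. By Proposition \ref{kernel} and \eqref{small}, the two factors of $\Sigma$ are $E_1[(\rho h_1)^{-1}]$ and $E_1[h_2^{-1}]$. Thus $\partial$ extends to them.

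In $C$ we have $d(\tau^4)=\rho^4[\tau_0^4]$, and the cocycle $[\tau_0^4]$ has leading term $q$. So $\partial T^2=\rho^4q$ and $\partial q=0$. The relation $h_2^3=0$ holds in the cohomology of $\F[\xi_1,\xi_2]/(\xi_1^4,\xi_2^2)$, a regraded classical $\A(1)$, and hence in $R$. Only $B$ lies in degree $(10,2,6)$, so $\partial B=h_2^3$. Finally, the identities
\[\rho^4Y=q^2+h_2^2T^2,\qquad \rho^2n=Bq+h_2Y\]
in $\Gamma$ give $\partial Y=h_2^2q$ and $\partial n=0$. These values determine $\partial$ on the generators of $\Sigma$.
\end{proof}

\subsection{The $E_2$-page}
Let $\ft$ be the kernel of $G\to G[\rho^{-1}]\times G[h_0^{-1}]$. The goal of this subsection is Lemma \ref{torsion}, which shows that $\ft$ is sparse for large $\eps$.

\begin{Lemma}\label{local}
The ring $G[\rho^{-1}]$ has the presentation in \textup{(Q1)}, with $\tau^8=T^4$ and $u=h_1B$. Also $G[h_0^{-1}]=\F[h_0^{\pm1},\tT,V^2,\tW]$. The element $W^4$ is a non-zero-divisor in both. The map from $G$ to their product is onto when $\eps\ge6$ and $\alpha\ge0$.
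\end{Lemma}

\begin{proof}
Table \ref{symbols} gives
\[E_1[\rho^{-1}]=\F[\rho^{\pm1},T^2,q,h_1,h_2,B]/(h_1h_2),\qquad E_1[h_0^{-1}]=\F[h_0^{\pm1},h_2,\mu,\tT,\tW].\]
Taking homology gives the two rings. In them, $W^4$ equals $\rho^{-8}T^4g^2$ and $\tW^4$.

Suppose $\eps\ge6$ and $\alpha\ge0$. One kind of basis element of $G[\rho^{-1}]$ has first symbol $\rho^\alpha h_1^\beta B^jL^k$, with $k$ even and $\beta\ge j'$, where $j'\in\{0,1\}$ is the parity of $j$. Here $\lfloor\alpha/4\rfloor+\lfloor(\beta-j')/4\rfloor\ge k$. So this element is a monomial in the cycles $T^4,T^2V^2,V^4,g,h_1B,\rho,h_1$, involving $\rho$ or $h_1$. The other basis elements are $\rho^cT^{4k}g^jh_2^r$ with $r\in\{1,2\}$ and $c\ge2$. All these cycles are killed by $h_0$.

A basis element $h_0^c\tT^kV^{2j}\tW^m$ of $G[h_0^{-1}]$ has $c\ge m+3$. It is $h_0$ times a monomial in $h_0,\br T,\br W,T^2,V^2$. This is a cycle killed by $\rho$.
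\end{proof}

Let $\res\colon K\to\F[\tau,v_1,b,v_2]$ be the map that kills $\rho,h_0,h_1,h_2$. It kills boundaries, and its target has $\eps\le0$.

\begin{Lemma}\label{cycles}
Let $z\in E_1$ be an even $\partial$-cycle.
\begin{enumerate}
\item Suppose $\sigma\le7$. If the first symbol is nonzero, it is a single monomial $\bn$ with $k$ even, and so $\omega=2j\le\sigma$. If the second symbol is nonzero modulo $\rho$, it is a single monomial $\bm$ with $j$ even, and $\beta+\sigma-\eps/2=2j+3m$.
\item If $\eps<0$, or if $\eps=0$ and $\res z=0$, then $z\in W^4E_1+\fx$.
\item Suppose $\sigma\le7$, $\eps\le1$ and $z\notin\fx$. Then the first symbol is nonzero. If $\eps=0$, so is the second symbol modulo $\rho$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By Proposition \ref{d1}, only even powers of $L$ and $\mu$ occur. By \eqref{mon}, the degree then fixes $i$ modulo $8$ and $m$ modulo $4$. So each degree has at most one such $\bn$ with $i\le7$, and at most one such $\bm$ with $m\le3$.

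(2) The monomials of $v_2$-degree less than $8$ span a subcomplex $K'$, and $K=K'\otimes\F[W^4]$. Write $z=z_0+W^4z_1$ with $z_0\in H(K')$. Then $\partial z_0$ is divisible by $W^4$. If $\beta=0$ and $z_0\neq0$, divide $z_0$ by the largest possible power of $\rho$. This preserves the divisibility of $\partial z_0$, and makes $\eps$ negative if it changes $z_0$.

The symbols of $z_0$ have $\gamma$-degree at most $7$ and, modulo $\rho$, $\tW$-degree at most $3$. Those of $W^4$ are $\gamma^8+B^4L^2$ and, modulo $\rho$, $\tW^4+\mu^6h_2^8\tT^2$. So the two partial derivatives of these symbols of $z_0$ vanish. As in (1), each symbol is zero or a single monomial.

The $v_2$-free terms of $\bn$ and $\bm$ are
\[\rho^\alpha h_1^\beta\lambda^{i+4k}b^{i+2j}\qquad\text{and}\qquad h_0^\beta h_2^{r+2m}\nu^{2j+3m}\tau^{2k+m}.\]
In the image of a monomial of $K$, the degree in $\lambda$ is at most the degree in $\rho,h_1$, and the degree in $\nu$ is at most the degree in $h_0,h_2$. In $O_1$ and in $O_2/\rho$, equality holds only for monomials in $\tau,v_1,b,v_2$. A nonzero symbol therefore forces $\eps\ge0$, and forces $\res z_0\ne0$ if $\eps=0$. In that last case $\res z_1=0$, because $\eps(z_1)=8$. Under our hypotheses both symbols must vanish, so $z_0\in\fx$.

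(3) For $\eps\le0$ this follows from (2), since each of the two symbols determines $\res z$. If $\eps=1$ and the first symbol vanishes, then \eqref{mon} forces $\beta=0$ and $z\in\rho\Gamma$. Dividing by $\rho$ gives a contradiction.
\end{proof}

\begin{Lemma}\label{realize}
Consider monomials as in \eqref{mon}.
\begin{enumerate}
\item If $\eps(\bm)\ge0$, then $\bm$ is a second symbol modulo $\rho$, unless $\eps=m=0$ and $r\le1$.
\item If $\eps(\bn)\ge1$ and $\beta\ge1$, then $(\bn,0)$ is a symbol, unless $j=0$, $i\le1$ and $\eps\le2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Write $\bm$ as a product of $\tT^k$, of $j$ factors from $\{V,\delta,B\}$, of $m$ factors from $\{h_0\tW,h_2\tW\}$, and of $\eps/2$ factors from $\{h_0,h_2\}$. Here $V=\mu h_0^2$. Since $\tT^2$ and $V^2$ are symbols modulo $\rho$, at most one $\tT$ and one $V$ remain to be absorbed. A factor of either of the last two kinds absorbs them, by means of $\br u,q,\kappa$ and the identity $h_2V=h_0\delta$. Otherwise $r\ge2$, so we can arrange for a factor $B$. We then use $\tT B=Y$, $VB=\delta^2$ and $\tT VB=M$.

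(2) Suppose $j\ge1$ or $i\ge2$. As $\beta,\eps\ge1$, we can remove $\eps$ factors $\rho$ or $h_1$ from $\bn$ so that the remaining exponent of $\rho$ is even. If $i$ is odd, remove a factor $\delta$. Next remove one of $1,Y,\delta^2,Y\delta^2,M$ to make the exponents of $\rho,h_1,\gamma$ divisible by $4$. We need $M$ only if no $\gamma$ is left, and then $j\ge1$. What remains is a monomial in $Y^2,\delta^4,T^2,V^2,B$.

Suppose instead that $j=0$, $i\le1$ and $\eps\ge3$. Then $\lfloor\alpha/4\rfloor+\lfloor(\beta-i)/4\rfloor\ge k$, so $\bn$ is a monomial in $\rho,h_1,\delta,T^2,V^2$.

In both cases the class obtained is a multiple of $\rho$ or $h_1$ and has $\beta\ge1$. So its second symbol vanishes.
\end{proof}

\begin{Lemma}\label{torsion}
Let $z\in\ft$ be nonzero and even.
\begin{enumerate}
\item Suppose $\beta=0$ and $\rho z=0$. Then $(\sigma,\eps)\ne(6,4),(6,5)$. If $\eps\ge6$, then $(\sigma,\omega,\eps)$ is one of
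\[(2,0,7),\ (2,2,7),\ (3,2,9),\ (5,2,7),\ (5,4,7),\ (6,4,9).\]
\item Suppose $\beta\ge1$, $\alpha\ge3$ and $\eps\ge6$. Then one of the following holds:
\begin{itemize}
\item $\sigma=1$ and $\eps\le8$;
\item $\sigma=2$, $\omega=0$ and $\eps\le7$;
\item $\sigma=2$, $\eps=6$ and $\beta$ is odd;
\item $\eps=6$, and $z$ has a representative with symbol $(\bn,0)$, where $1\le i\le4$, $j\le1$ and $k$ is even.
\end{itemize}
\item It is impossible that $\beta\ge1$, $\alpha\ge6$, $\eps=4$, $\sigma\in\{7,8\}$ and $\omega\in\{0,4\}$.
\end{enumerate}
In particular, $\ft$ vanishes for $\alpha\ge3$ if $\eps\ge10$, or if $\eps\ge6$ and $\sigma\ge7$.
\end{Lemma}

\begin{proof}
For monomials with even exponents of $L$ and $\mu$, we have
\begin{align}
\bn&=\partial\Big(\frac{L\bn}{q}\Big)=\partial\Big(W^2\cdot\frac{\bn}{gq}\Big)=\partial\Big(W^2\cdot\frac{L\bn}{q\gamma^4}\Big),\label{anti1}\\
\bm&=\partial\Big(\frac{\mu\bm}{h_2}\Big)=\partial\Big(W^2\cdot\frac{\bm}{gq}\Big)=\partial\Big(W^2\cdot\frac{\mu\bm}{h_2\tW^2}\Big)\pmod\rho.\label{anti2}
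\end{align}
In each line, the three fractions have $\eps$ smaller by $6$, $2$ and $2$. We realize them by Lemma \ref{realize}.

(1) The class $z$ is in the image of the connecting map $H(\Gamma/\rho)\to H(\Gamma)$, which raises $(\sigma,\omega,\eps)$ by $(1,4,5)$. On $\Gamma/\rho$ the degree $\eps$ is even. The cycles with $\eps=2c\ge0$ are sums of monomials $h_2^c\tT^kg^jn^m$. None has $c=0$ and $\sigma=5$, which proves the first claim.

Let $c\ge1$. If $c\ge3$ or $m\ge2$, the monomial is a boundary by \eqref{anti2}. If $j\ge1$, or if the residue of $k$ modulo $4$ is at most $c$, it is the reduction of a monomial in the cycles $T^4,h_2,q,n,g,Y^2$. This leaves $j=0$, $m\le1$ and $(c,k\bmod4)=(1,2),(1,3),(2,3)$. These give the six listed degrees.

(2) Since $z\in\ft$, its symbols contain no monomial with $i=0$ or with $r=0$. By the first equality of \eqref{anti2}, we can add a boundary to make the second symbol zero, unless $\eps=6$ and $\sigma\le2$. For $\sigma=2$, that exception has $m=0$ and $\beta=2j+1$.

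Assume now that the second symbol is zero. If $\eps\ge7$, the first equality of \eqref{anti1} removes each monomial $\bn$, except when $j=0$, $i\le2$ and $\eps\le8$. The case $i=2$, $\eps=8$ can also be removed. There $L\bn/q$ is either a monomial in $\rho,h_1,\delta,T^2,V^2$, or the first symbol of $\delta\br{TV}$ times a monomial in $T^2,V^2$. In both cases the second symbol is a cycle. If $\eps=6$, the other two equalities of \eqref{anti1} remove the monomials with $j\ge2$ or $i\ge5$. A class with zero symbol vanishes here, by \eqref{small}.

(3) The third equality of \eqref{anti2} removes the monomials $\bm$ with $m\ge2$. If $m\le1$, then \eqref{mon} gives $r\ge5$, $k\ge1$ and $j\ge2$, so the second equality applies. In the first symbol, $j$ is even and $i\ge1$. So either $j=2$ and $i\in\{3,4\}$, or $j=0$ and $i\in\{7,8\}$. The last two equalities of \eqref{anti1} remove these.

For the final assertion when $\beta=0$, multiply $z$ by a power of $\rho$ and apply (1).
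\end{proof}

\begin{Lemma}\label{periodic}
Multiplication by $W^4$ is injective on $G$. Multiplication by $T^4$ is injective on $G$ in degrees with $\alpha\ge\sigma+\eps-6$.
\end{Lemma}

\begin{proof}
Both elements act injectively on $\fx$ and on symbols, hence on $E_1$. By Proposition \ref{E1}, a class of $E_1$ is divisible by $W^4$ if $\eps<-4$. It is divisible by $T^4$ if $\alpha-\sigma-\eps\ge6$. Indeed, this quantity is $4$ on $T^2$, at most $1$ on $\br u$, and at most $0$ on the other factors.

If $T^4z=\partial z'$ in the stated range, then $z'$ is divisible by $T^4$ by \eqref{shift}. So $z$ is a boundary. If $W^4z=\partial z'$ with $\eps(z')<-4$, the same argument applies. Otherwise $z$ has $\eps\ge10$ and $\alpha\ge3$, and lies in $\ft$ by Lemma \ref{local}. It vanishes by Lemma \ref{torsion}.
\end{proof}

\subsection{Higher differentials}
Put $\ell=(\lambda^2,\,y/h_2)\in O_1\times O_2$. For an even cocycle $z\in K$ such that $xz$ is a boundary, define
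\[\Pi(z)=\{\,r+\ell z\ :\ r\in K,\ d_0r=xz\,\}\subset O_1\times O_2 .\]
This set lies in $\Sigma$, because $Tz+\rho^2r$ and $yz+h_2r$ are cocycles. It depends only on the class of $z$, because $x$ has zero symbol. It is closed under adding symbols of classes in $E_1$.

Define $\pi_\theta\in\Sigma$ for $\theta\in\Theta$ by
\[\pi_1=0,\qquad\pi_{T^2}=\Big(0,\frac{\rho^2q^2}{h_2}\Big),\qquad\pi_{W^2}=\Big(0,\frac{\rho^2n^2}{h_2}\Big),\qquad\pi_{T^2W^2}=\Big(0,\frac{\rho^2\kappa^2}{h_2}\Big).\]
We put $\pi_\theta=0$ for monomials divisible by $V^2$ or $\delta$, let factors $\rho,h_1,T^4,W^4$ pull out, and extend additively.

\begin{Lemma}\label{pi}
We have $\pi_\theta\in\Pi(\partial\theta)$ and $\partial\pi_\theta=0$.
\end{Lemma}

\begin{proof}
For $\theta=T^2,W^2,V^2,\delta$ we have $\partial\theta=\rho^4q,\ gq,\ \rho^3h_1^3\delta,\ h_0h_2^2$. Take respectively
\[r=\rho^2Tq,\qquad BWq+Yn,\qquad \rho h_1^3\delta T,\qquad h_0h_2y .\]
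For products, the Leibniz rule gives $\theta'\pi_\theta+\theta\pi_{\theta'}\in\Pi(\partial(\theta\theta'))$. This vanishes for multiples of $V^2$ or $\delta$, as $\rho h_0=0$. For $T^2W^2$ it is $(0,\rho^2Y^3/h_2)$, which differs from $\pi_{T^2W^2}$ by the symbol of $\rho^2h_2T^2W^2$. Finally, $\partial$ kills squares.
\end{proof}

In $C$, write $x=[\tau_0^2]$, $y=[\tau_1^2]$ and $h_2=[\xi_1^2]$. Their leading terms are the elements of $K$ with the same names, and we have the exact identities
\[dT=\rho^2x,\qquad dy=h_2x .\]
Consider a cochain $c=xa+a'$ with $a\in F^\sigma$, with $da,a'\in F^{\sigma+1}$, and with $dc\in F^{\sigma+2}$. Suppose that the class $\theta\in E_1$ of $a$ is even. Let $r\in K$ be the image of $a'$ in filtration $\sigma+1$. Then $\pi=r+\ell\,\partial\theta$ lies in $\Pi(\partial\theta)$, and we say that $c$ has \emph{type} $(\theta,\pi)$.

By Proposition \ref{model}, every pair with $\pi\in\Pi(\partial\theta)$ is a type. Types add. Multiplying on the right by a cocycle with even leading term $z$ changes the type to $(\theta z,\pi z)$.

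\begin{Lemma}\label{types}
Let $c$ have type $(\theta,\pi)$.
\begin{enumerate}
\item The class of $dc$ in filtration $\sigma+2$ has symbol $\partial\pi$.
\item Suppose $dc=0$ and $x\theta=0$ in $E_1$, and let $\pi'\in\Pi(\theta)$. Then $c$ is cohomologous to a cocycle in $F^{\sigma+1}$ with symbol $\pi+\partial\pi'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have
\[\rho^2c=d(Ta)+(T\,da+\rho^2a'),\qquad h_2c=d(ya)+(y\,da+h_2a').\]
The leading term of the first parenthesis has the same first symbol as $\rho^2\pi$. That of the second has the same second symbol as $h_2\pi$. Applying $d$ proves (1).

For (2), lift the element of $K$ that defines $\pi'$ to $k\in F^\sigma$ with $dk\equiv xa$ modulo $F^{\sigma+1}$. Replacing $c$ by $c+dk$ replaces $Ta$ and $ya$ by $Ta+\rho^2k$ and $ya+h_2k$. Their respective first and second symbols are those of $\rho^2\pi'$ and $h_2\pi'$.
\end{proof}

\begin{Prop}\label{collapse}
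The differentials $d_r$ vanish for $r\ge2$. Hence $G=E_\infty$.
\end{Prop}

\begin{proof}
Assume inductively that $E_r=G$. By \eqref{shift} and \eqref{small}, no odd class is hit. So even classes with $\beta\le1$ are $d_r$-cycles. These include $W^4$ and the generators of $G[\rho^{-1}]$. The ring $G[h_0^{-1}]$ lies in even coweights $s-w$. Therefore $d_r$ takes values in $\ft$.

By Lemma \ref{cycles}(2), it remains to treat even classes with $\eps\ge0$ and classes $x\theta$ with $\eps\ge-3$. Lemmas \ref{pi} and \ref{types}(1) give $d_2(x\theta)=0$. Every other possible even target has $\eps\ge12$ and $\alpha\ge7$, so it vanishes by Lemma \ref{torsion}.
\end{proof}

\section{Hidden extensions}\label{ext}

Let $\Delta^2\in R$ be the lift of $W^4$. It is unique because $\beta=0$.

\begin{Th}\label{main}
There is an additive isomorphism $\iota\colon G\to R$ such that $z$ detects $\iota(z)$,
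\[\iota(W^4z)=\Delta^2\iota(z),\qquad \iota(x^2\theta)=\iota(x)\iota(x\theta)\quad(\theta\in\Theta),\]
and the following formulas hold.
\begin{enumerate}
\item Let $z,z'\notin\fx$ be even classes with $\eps\ge0$. Then
\[\iota(z)\iota(z')=\iota(zz'),\]
with one exception. Suppose that $\beta(z)=\beta(z')=1$, that $\{\eps(z),\eps(z')\}=\{1,2\}$, and that the product has $(\sigma,\omega)=(1,4)$ or $(4,6)$. Then $\iota(z)\iota(z')$ is respectively $\rho^9\tau^{8m}n$ or $\rho^9\tau^{8m}n^2$, with $m$ fixed by the degree.

\item Let $\theta\in\Theta$ be a monomial not divisible by $W^4$, and let $z$ be an even class with $\eps\ge0$, represented in $K$. Choose $\theta_1\in\Theta$ and $r\in K$ with $d_0r=x(\theta z+\theta_1)$. Then
\[\iota(x\theta)\iota(z)=\iota(x\theta_1)+\iota\Big(\pi_\theta z+\pi_{\theta_1}+\partial\big(r+\ell(\theta z+\theta_1)\big)\Big).\]
The last argument denotes the cycle with that symbol, and the zero symbol denotes zero.

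\item Let $\theta,\theta'\in\Theta$ be monomials not divisible by $\rho$, $h_1$ or $W^4$. Unless both are divisible by $W^2$,
\[\iota(x\theta)\iota(x\theta')=\iota(x^2\theta\theta').\]
If both are, write $\theta\theta'=W^4\delta^i\theta_0$, where $\theta_0$ is a product of $k$ factors $T^2$ or $V^2$. Then
\[\iota(x\theta)\iota(x\theta')=\iota(x^2\theta\theta')+\iota\big(\theta_0U_kc_i+e\,\rho^4h_2^2W^4\theta_0\big).\]
Here $U_k=Y^2$ for even $k$ and $U_k=T^2g$ for odd $k$, and $(c_0,c_1,c_2)=(n^2,\,g\delta Y,\,\delta^2n^2)$. The coefficient $e$ is $1$ if $\theta,\theta'\in T^2W^2\F[T^4]$, and $0$ otherwise.
\end{enumerate}
\end{Th}

These formulas determine every product, so they prove Theorem \ref{intro}. Indeed, by Lemma \ref{cycles}(2), $G$ is spanned over $\F[W^4]$ by $\fx$ and the even classes with $\eps\ge0$. Factors $\rho$ and $h_1$ pull out of $\iota(x\theta)$ by (2). Products with $\iota(x^2\theta)=\iota(x)\iota(x\theta)$ follow by associativity. Among three odd factors as in (3), two have the same exponent of $W^2$. We multiply those by (3) and then apply (2).

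The rest of this section proves the theorem.

\subsection{Lifts of even classes}
By (Q1), Lemma \ref{local} and Proposition \ref{collapse}, the ring $R[\rho^{-1}]$ has a grading by $\sigma$ that splits its filtration. So does the polynomial ring $R[h_0^{-1}]$, once we choose lifts of its generators. Call an element of $R$ \emph{pure of degree $\sigma$} if its images in both rings are homogeneous of degree $\sigma$. Products of pure elements are pure. The element $\Delta^2$ is pure, since $\sigma\le f$ in the first ring and $3\sigma\le s-w$ in the second.

Every even class $z$ with $\eps\ge0$ has a lift that is pure of degree $\sigma(z)$. To see this, start with any lift. The unwanted components have $\eps\ge6$, so Lemma \ref{local} removes them one at a time. Two pure lifts differ by an element of the group $\fe$ of elements of $F^{\sigma+1}R$, in the same tridegree, that vanish in both localizations. The same correction argument shows that $\fe$ has associated graded $\bigoplus_{k\ge1}\ft^{\sigma+k}$.

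\begin{Lemma}\label{degrees}
In an even degree with $\eps\ge0$ and $\alpha\ge0$, we have $\fe=0$ except possibly in these cases:
\begin{enumerate}
\item[(A)] $\eps=0$ and $(\sigma,\omega)=(0,0),(2,2),(4,4)$;
\item[(B)] $\eps\le1$, $\sigma\le3$ and $\omega>\sigma$;
\item[(C)] $\eps\le3$, $\beta=2$ and $(\sigma,\omega)=(1,4),(4,6)$.
\end{enumerate}
In cases \textup{(B)} and \textup{(C)}, the group $G$ is zero.
\end{Lemma}

\begin{proof}
For odd $k$, \eqref{small} forces $k=1$ and $\sigma=\eps=0$. For even $k$, Lemma \ref{torsion} forces $k=2$. Shifting its lists back by \eqref{shift} gives the three cases.

In (B) and (C) there is no element of $\fx$, and first symbols vanish by Lemma \ref{cycles}(1). By Lemma \ref{cycles}(3) and \eqref{mon}, only case (C) with $\eps=2$ remains. There $2j+3m$ would be $2$ or $5$ with $j$ even, which is impossible.
\end{proof}

Outside case (A), we define $\iota(z)$ to be the unique pure lift.

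\begin{Lemma}\label{special}
In the degrees \textup{(A)}, pure lifts can be chosen so that $\iota(z)\iota(z')=\iota(zz')$ whenever $z$, $z'$ and $zz'$ lie in these degrees.
\end{Lemma}

\begin{proof}
By Lemma \ref{cycles}, each such degree contains at most one nonzero class $z$. Its first symbol is $\rho^\alpha h_1^\beta B^{\sigma/2}L^k$ with $k$ even. Its second symbol shows that $\beta\bmod4$ lies in $\{0\}$, $\{1,2\}$ or $\{0,2,3\}$ for $\sigma=0,2,4$ respectively. So for large $N$, the class $T^{4N}z$ is a monomial in the cycles
\[T^4,\qquad T^2V^2,\qquad g,\qquad A_1=T^2\br{TW},\qquad A_2=T^2M .\]
Choose pure lifts of these five classes. The only relation among their monomials with $\sigma\le4$ is $A_2^2=T^4\cdot T^2V^2\cdot g$, together with its multiples.

We now describe $\fe$ in the degree of $z$. If $z=T^{2a}V^{2a'}$, then $\fe$ is detected by $\rho h_1x\delta T^{2a}V^{2a'-2}$, and is zero for $a'=0$. If $\sigma=2$ or $4$, Lemma \ref{torsion} shows that $\fe$ is zero for $\beta\le2$. For $\beta\ge3$, it is spanned by the class with symbol
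\[(\rho^{\alpha+4}h_1^{\beta-2}\gamma^4B^{\sigma/2-1}L^{k-2},\,0).\]
For $z=A_2^2$ this class is $\partial(T^6n\delta^2)$. So the chosen lifts satisfy the relation above.

In all cases, $\tau^8$ maps $\fe$ onto the corresponding group for $T^4z$. Hence $z$ has a pure lift $\iota(z)$ such that $\tau^{8N}\iota(z)$ is the prescribed monomial in the chosen lifts. By Lemma \ref{periodic}, this lift is unique unless $\sigma=4$ and $\alpha\le1$. That proves multiplicativity outside those degrees.

For $\sigma=4$ and each $\alpha\le1$, choose such a lift for the class $z_0$ of least $\beta$, and put $\iota(V^{4m}z_0)=\iota(V^4)^m\iota(z_0)$. Classes with $\sigma=2$ have $\alpha\ge2$. So any product in these degrees has a power of $V^4$ as one factor, and multiplicativity holds there too.
\end{proof}

\subsection{Products of even classes}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The two sides differ by an element of $\fe$, so we need only consider products in the degrees of Lemma \ref{degrees}. In cases (A) and (B), both factors have $\omega\le\sigma$ by Lemma \ref{cycles}. So (B) cannot occur. In (A), both factors lie in degrees (A), and Lemma \ref{special} applies.

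In case (C) we have $\omega\ge\sigma+2$, so one factor, say $z$, has zero first symbol. By Lemma \ref{cycles}, $\eps(z)\ge2$, $\eps(z')\le1$ and $\omega(z')\le\sigma(z')$. We apply the equation $\beta+\sigma-\eps/2=2j+3m$ of that lemma to the factors. For a factor with $\beta=0$ and odd $\eps$, we first divide by $\rho$.

Suppose $\beta(z)=0$. Then $\sigma(z)$ is $1$ or $4$. If it is $4$, then $z'$ has $\sigma=0$, $\beta=2$ and $\eps\le1$, and Proposition \ref{E1} contains no such class. If it is $1$, then $z\in\F[\rho,T^4]\{h_2,q\}$. So $\omega(z)\le2$, and the product has $\omega\le\sigma+1$. Both cases are impossible.

Suppose $\beta(z)=2$. Then $\sigma(z)\in\{2,3\}$ and $\sigma(z')\in\{0,3,4\}$. The sum is neither $1$ nor $4$.

Hence $\beta(z)=\beta(z')=1$ and $\eps(z)=2$. It follows that $z$ is $1$, $n$ or $g$ times the class with symbol $(0,h_0\tT^k)$. By \eqref{d0}, that class has the lift $p(\tau^{2k+1})$, which is unique by \eqref{small}. Let $z''$ be the product of $z'$ with the factor $1$, $n$ or $g$. The cases already treated give
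\[\iota(z)\iota(z')=p\big(\tau^{2k+1}\,i(\iota(z''))\big).\]
This element lies in $\fe$ and is killed by $\rho$. By Lemma \ref{torsion}(1), it vanishes unless $\eps(z')=1$.

If $\eps(z')=1$, Lemma \ref{cycles} shows that $z''$ is a power of $T^4$ times one of $\rho\delta$, $h_1g$, $\rho\delta n$, $h_1Y^2$. The same lemma and Proposition \ref{E1} show that $R$ has order $2$ in the tridegrees of $\rho\delta,n,g,Y^2$. By (Q3), these classes reduce to $\tau h_2^2,n,g,\tau^4g$. By (Q2) and the degree, the argument of $p$ is $\tau^{8m+6}h_2^2$ or $\tau^{8m+6}h_2^2n$. Now (Q3) gives the result.
\end{proof}

\subsection{Products of an odd and an even class}
Let $\theta\in E_1$ be even with $\eps(\theta)\ge-4$, and let $\pi\in\Pi(\partial\theta)$ satisfy $\partial\pi=0$. Write $\sigma=\sigma(\theta)$. By Lemma \ref{types}(1) and Proposition \ref{collapse}, a cochain of type $(\theta,\pi)$ can be made into a cocycle by adding an element of $F^{\sigma+2}$. The localizations contain no odd classes, so its images there have components in degrees $\sigma+1,\sigma+3,\dots$. All but the first have $\eps\ge6$ and can be removed by Lemma \ref{local}. We obtain $\zeta(\theta,\pi)\in R$, of type $(\theta,\pi)$ and pure of degree $\sigma+1$.

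\begin{Lemma}\label{zeta}
If $\sigma(\theta)+\eps(\theta)\ge1$, then $\zeta(\theta,\pi)$ is unique. If moreover $x\theta=0$ and $\pi'\in\Pi(\theta)$, then $\zeta(\theta,\pi)=\iota(\pi+\partial\pi')$.
\end{Lemma}

\begin{proof}
By Lemma \ref{types}(2), the difference of two choices lies in $F^{\sigma+1}$ and has zero symbol. By \eqref{small}, it lies in $F^{\sigma+3}$. Its leading term is then in $\ft$, with $\eps\ge6$ and $\alpha\ge3$. If $\sigma\ge4$, that term has filtration at least $7$. If $\sigma\le3$, then $\eps(\theta)\ge0$ and that term has $\eps\ge10$. It vanishes in both cases by Lemma \ref{torsion}. For the second claim, apply Lemma \ref{types}(2) and the same argument to the difference of the two sides.
\end{proof}

For monomials $\theta\in\Theta$ not divisible by $W^4$, put $\iota(x\theta)=\zeta(\theta,\pi_\theta)$. A choice remains only for $\theta=T^{2a}V^{2a'}W^{2a''}$. By the proof of Lemma \ref{zeta}, the ambiguity is $\iota(\rho h_1x^2\delta\,\theta/V^2)$ if $a'\ge1$, and is zero otherwise. Multiplication by $\tau^8$ is a bijection between these groups of ambiguities. So there is a unique choice with
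\[\tau^{8a'}\iota(x\theta)=\iota(T^2V^2)^{a'}\,\iota(xT^{2a+2a'}W^{2a''}).\]
By uniqueness, these choices are compatible with multiplication by the lifts of $T^4$, $T^2V^2$ and $V^4$.

\begin{proof}[Proof of Theorem \ref{main}(2)]
If $\theta z$ has $\sigma+\eps=0$, then $z$ is a monomial in $T^4,T^2V^2,V^4$. The formula is then the compatibility just noted. Otherwise, Lemma \ref{zeta} gives
\[\iota(x\theta)\iota(z)=\zeta(\theta z,\pi_\theta z)=\iota(x\theta_1)+\zeta(\theta z+\theta_1,\ \pi_\theta z+\pi_{\theta_1}).\]
Apply the second part of that lemma with $\pi'=r+\ell(\theta z+\theta_1)$.
\end{proof}

Taking $z=\rho^2$ and $r=T\theta$ gives
\begin{equation}\label{rho2}
\rho^2\iota(x\theta)=\iota\big(\rho^2\pi_\theta+(0,\tT\,\partial\theta)\big).
\end{equation}
For $\theta=1,T^2,W^2,T^2W^2$, the argument on the right is $0,\ 0,\ h_2Y^2,\ T^4h_2g$. If $\beta(\theta)\ge1$, it is killed by $\rho$. The class $Y^2$ vanishes in $G[\rho^{-1}]$. So among the monomials of Theorem \ref{main}(3), only those in $T^2W^2\F[T^4]$ give lifts that survive in $R[\rho^{-1}]$.

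None of these lifts survives in $R[h_0^{-1}]$. A monomial of that ring in degree $\sigma(\theta)+1$ would require $\delta\mid\theta$. Comparing $\eps$, it would have $\beta\equiv3\pmod4$, whereas $\beta(\theta)\equiv1\pmod4$.

We can now finish the definition of $\iota$. We have $\iota(x)=[\tau_0^2]$, and we put $\iota(x^2\theta)=\iota(x)\iota(x\theta)$ and $\iota(W^4z)=\Delta^2\iota(z)$. For even classes with $\eps\ge0$ these agree with the earlier definition, by uniqueness of pure lifts. By Lemmas \ref{cycles}(2) and \ref{periodic}, they define $\iota$ consistently on all remaining classes.

\subsection{Products of odd classes}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $\sigma=\sigma(\theta\theta')$, and put
\[E=\iota(x\theta)\iota(x\theta')+\iota(x^2\theta\theta').\]
By \eqref{small}, $E$ lies in $F^{\sigma+2}$. It is pure of degree $\sigma+2$. It vanishes in both localizations unless $e=1$. We separate cases according to how many of $\theta,\theta'$ are divisible by $W^2$.

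\emph{Neither.} Here $x^2\theta\theta'$ has $\eps=2$ and $\sigma\le2$. If $\sigma=1$, then it has $\beta\ge3$. So $E=0$ by Lemma \ref{degrees}.

\emph{One.} By Lemma \ref{torsion}, $E$ is determined by its class in $\ft^{\sigma+2}$. That class has $\eps=4$, $\alpha\ge6$, $\beta=\beta(\theta\theta')$ and $\omega\in\{0,4\}$. If $\delta$ divides $\theta\theta'$, it vanishes by Lemma \ref{torsion}(3).

Otherwise it has filtration $6$, and powers of $\tau^8$ act injectively on its degree by Lemma \ref{periodic}. By our choice of lifts, we may therefore assume that $V^2$ does not divide $\theta\theta'$. Then $\beta=0$, and $\rho^2E=0$ by \eqref{rho2}. So $E=0$ by the first claim of Lemma \ref{torsion}(1).

\emph{Both.} Now $E=\iota(c')$ for a class $c'$ with $\eps=0$ and filtration $10+i$. Let $c$ be the class claimed in the theorem. The classes $n$ and $\delta Y$ lie in $\ft$, since they have filtration $3$, where both localizations vanish. Together with \eqref{rho2}, this shows that $c+c'\in\ft$.

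Next restrict to the Hopf algebra $\A(2)/(\rho,\tau_0,\xi_1)$. Its spectral sequence collapses at $E_1=\F[\tau,v_1,b,v_2]$, and the comparison map is $\res$. A cocycle $xa+a'$ of type $(\theta,\pi_\theta)$ restricts to the image of $a'$. The first component of $\pi_\theta$ is zero, so the leading term of $a'$ has first symbol $\lambda^2\partial\theta$. Keeping the terms whose $\lambda$-degree equals their degree in $\rho,h_1$, we find that its restriction is $\tau^3b^5\res(\theta/W^2)$. Since $\iota(x)$ restricts to zero,
\[\res c'=\tau^6b^{10}\res(\delta^i\theta_0)=\res c .\]

By Lemma \ref{cycles}(2), $c+c'=W^4z_1$. By Lemma \ref{local}, $z_1\in\ft$. It has $\eps=8$, $\sigma=2+i$, $\beta\ge i$ and $\alpha\ge6$. Lemma \ref{torsion} gives $z_1=0$.
\end{proof}

\section{Examples}\label{examples}

Table \ref{names} attaches to some of our lifts the name of the generator in \cite{Em} that has the same degree.

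\begin{table}[ht]
\caption{Names of some lifts}\label{names}
\begin{tabular}{ll}
\toprule
class in $G$&name of its lift\\
\midrule
$T^4,\ T^2V^2,\ V^4,\ W^4$&$\tau^8,\ \tau^4P,\ P^2,\ \Delta^2$\\
$\br T,\ h_0T^2,\ q,\ \rho\delta$&$\tau^2h_0,\ \tau^4h_0,\ \tau^2h_2,\ \tau h_2^2$\\
$h_1\delta,\ h_1B,\ \br W,\ \delta^2,\ n,\ \delta B$&$c,\ u,\ a,\ d,\ n,\ e$\\
$\delta Y,\ B^2,\ Y^2,\ A_1,\ A_2$&$\tau^2e,\ g,\ \tau^4g,\ \tau^6a,\ \tau^6d$\\
$x,\ xT^2,\ x\delta,\ xW^2,\ xT^2W^2$&$\tau h_1,\ \tau^5h_1,\ \tau c,\ \tau\Delta h_1,\ \tau^5\Delta h_1$\\
\bottomrule
\end{tabular}
\end{table}

By Theorem \ref{main}(1), multiplying symbols gives
\[h_1\cdot a=\rho d,\qquad h_1\cdot n=\rho e,\qquad \tau^8\cdot h_1^4=\rho^4\cdot\tau^4P,\qquad \tau^8\cdot g^2+(\tau^4g)^2=\rho^8\Delta^2 .\]
These agree with relations found in \cite{Em}. In the same way $\tau^2h_2\cdot c=\rho^3d$, which matches an extension found in \cite{BI} for the full Steenrod algebra. The boundary $\partial(T^2B)$ gives $h_2\cdot(\tau^2h_2)^2=\rho^6n$. The basic exceptional product is
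\[\tau^4h_0\cdot\tau h_2^2=\rho^9n .\]

In Theorem \ref{main}(2), take $\theta=1$ and $r=Ty$, $Wy$, $BW$. We obtain
\[\tau h_1\cdot\tau^2h_2=\rho^2h_2\cdot\tau^2h_2,\qquad \tau h_1\cdot n=\rho^2h_2n,\qquad \tau h_1\cdot g=h_2^2n .\]
Finally, \eqref{rho2} and Theorem \ref{main}(3) give
\[\rho^2\cdot\tau\Delta h_1=h_2\cdot\tau^4g,\qquad (\tau\Delta h_1)^2=(\tau h_1)^2\Delta^2+\tau^4g\cdot n^2 .\]

\end{document}
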